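\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PPf}{\PP^{(n)}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
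\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\erm}{\widehat f_n}
\newcommand{\ft}{f^*}
\newcommand{\IL}{\overline{\cI}_L}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{On the Variance of Empirical Risk Minimization\\ without Upper Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{KPR} showed that, in fixed design, the variance of Empirical Risk Minimization (ERM) over a convex class is at most a constant times the minimax risk. In random design, their bounds on the total variance rely either on upper isometry or on interpolation by Lipschitz functions. We remove both requirements for uniformly bounded classes. Under Gaussian noise and any covariate distribution, the variance is at most a constant times the sum of the minimax risk and the lower isometry remainder. We then determine exactly which noise densities admit such a bound: those that satisfy a Hardy inequality. For Gaussian noise and classes of sup-norm diameter $B\ge1$, the best constant has order $e^{B^2/2}/B$. For Rademacher noise the bound fails, and the estimate of Kur, Putterman and Rakhlin is attained, as they conjectured. We also extend Chatterjee's admissibility theorem to random design, up to the same remainder. In fixed design, we show that the optimal constant in the variance bound is $2$, and that admissibility holds with every constant larger than $4$.
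\end{abstract}

\section{Introduction}

Least squares, or ERM with the squared loss, can converge more slowly than the minimax rate when the model is large \citep{BM}. For convex classes in fixed design, \citet{KPR} located the source of this failure. The variance of ERM never exceeds the minimax rate, so any suboptimality comes from the bias.

Whether the same holds in random design has been less clear. ERM sees the class through the empirical norm, while its error is measured in the population norm. One comparison between these norms, \emph{lower isometry}, says that functions which are far apart in the population remain so on the sample. It follows from weak small-ball conditions \citep{Men}. The opposite comparison, \emph{upper isometry}, fails for classes that can fit noise with narrow spikes, as overparametrized models do. The general variance bound of \citet{KPR} uses both, and they conjectured that it cannot be improved.

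We show that the answer depends on the law of the noise, and we identify the dividing line. Our results are the following.
\begin{enumerate}
\item In fixed design with Gaussian noise, the variance of ERM is at most \emph{twice} the minimax risk, and the factor $2$ is optimal (Theorem~\ref{T:fix}).
\item In random design, upper isometry is unnecessary for bounded classes whenever the noise satisfies a Hardy inequality, as Gaussian noise does. Up to the lower isometry remainder, the variance is equivalent to a local minimax risk, and all almost-minimizers lie close to the mean of ERM. This is our main result (Theorem~\ref{T:main}).
\item Neither the Hardy inequality, nor boundedness, nor the lower isometry term can be dropped (Theorem~\ref{T:iff} and Proposition~\ref{P:IL}). With Rademacher noise, the upper isometry bound of \citet{KPR} is attained, which proves their Conjecture~1 (Theorem~\ref{T:rad}).
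\item Chatterjee's admissibility theorem holds with any constant above $4$. It also holds in random design, up to the lower isometry remainder (Theorems~\ref{T:adm} and~\ref{T:radm}).
\end{enumerate}

\subsection*{Conclusions}
In Gaussian regression over a bounded convex class with a small lower isometry remainder, ERM can be suboptimal only through its bias. This requires no regularity of the functions or of the covariates. With discrete noise the principle is false: the variance alone can be as large as the square root of the minimax risk.

\subsection{Prior Work}
\paragraph{Variance and stability of ERM}
The closest work is \citet{KPR}, whose framework we use and whose results we cite by their arXiv numbering. Their Theorem~3 bounds the variance and the spread of almost-minimizers in terms of both isometry remainders, extending \citet{CR}. Their Theorem~4 avoids upper isometry, but controls only the variance conditional on the design. Their Theorem~5 controls the total variance for Lipschitz classes that almost interpolate the data, under an isoperimetric assumption on the covariates. The last two results allow unbounded classes and are not contained in ours. Later work in the Gaussian sequence model includes the optimality criteria of \citet{PN} and the study by \citet{PZ} of the links between the variance, local entropy and Gaussian width.

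\paragraph{Admissibility}
\citet{Cha} proved that no estimator improves on least squares by more than an absolute factor at every point of a convex set. \citet{CGZ} obtained the factor $1.65\cdot10^5$ and showed that it cannot be smaller than $2$. \citet{KPR} report $10^2$. In random design, they use a fixed-point theorem to bound the \emph{smallest} risk of ERM by its largest variance and the lower isometry remainder. We borrow that fixed-point idea. Taking the law of a random optimizer as a prior goes back to \citet{Cha}.

\paragraph{Functional inequalities}
\citet[Corollary~1.3]{KO} bound the Bayes risk in the Gaussian location model from below using the Poincar\'e constant of the prior. Lemma~\ref{L:bayes} is their inequality, with a short proof that also covers random design. We combine it with the leaving-out-one lemma of \citet{CW} and with Hardy inequalities of the type studied by \citet{Muc}. Our passage from variance bounds to entropy bounds follows the method of \citet{BL}.

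\subsection*{Organization}
The results are stated in \S\ref{S:main} and discussed in \S\ref{S:disc}. The ideas are outlined in \S\ref{S:sketch}. Complete proofs are in \S\ref{S:proofs}, and two auxiliary points are settled in \S\ref{S:loose}.

\section{Main Results}\label{S:main}
\subsection{Preliminaries}
Let $\cF$ be a class of real functions on $\cX$. The data $\cD=\{(X_i,Y_i)\}_{i=1}^n$ satisfy
\[
Y_i=\ft(X_i)+\xi_i,\qquad \ft\in\cF .
\]
The $\xi_i$ are independent copies of a variable $\xi$ with mean zero and variance one, independent of $\bX=(X_1,\dots,X_n)$. In \textbf{fixed design}, $\bX$ is deterministic and $\QQ=\PPf$ is its empirical measure. In \textbf{random design}, the $X_i$ are i.i.d.\ with law $\QQ=\PP$. ERM is
\[
\erm\in\argmin_{f\in\cF}\sum_{i=1}^n(Y_i-f(X_i))^2 .
\]

\begin{assumption}\label{A:convex}
$\cF$ is convex, and closed as a subset of $L_2(\QQ)$. It has a countable subset whose members approximate every $f\in\cF$ simultaneously in $L_2(\QQ)$ and on any given finite set. The minimum above is attained, and $\erm$ is an arbitrary measurable choice of minimizer.
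\end{assumption}
The countable subset serves only to ensure measurability.

\paragraph{Notation}
We write $\|\cdot\|$ for the $L_2(\QQ)$ norm, $|\cdot|$ for the Euclidean norm, and $\|f\|_n^2=n^{-1}\sum_if(X_i)^2$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants only, and $[y]_a^b=\min\{\max\{y,a\},b\}$. For a random element $\Theta$ of $L_2(\QQ)$, let $\Var\Theta=\E\|\Theta-\E\Theta\|^2$. Put
\[
V(\erm)=\Var\erm,\qquad \cV(\erm,\cF,\QQ)=\sup_{\ft\in\cF}V(\erm),\qquad
\cR(\bar f_n,f)=\E_{\ft=f}\|\bar f_n-f\|^2 .
\]
The minimax risk $\cM(n,\cH,\QQ)=\inf_{\bar f_n}\sup_{f\in\cH}\cR(\bar f_n,f)$ is \emph{always computed under standard Gaussian noise} (but see Remark~\ref{R:fisher}). Finally, $\cO_\delta$ is the set of $f\in\cF$ whose empirical loss $n^{-1}\sum_i(Y_i-f(X_i))^2$ exceeds the minimum by at most $\delta$.

\subsection{Fixed design setting}
Our first result gives the best constant in the bound $\cV\lesssim\cM$ of \citet[Theorem~1]{KPR}.

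\begin{theorem}\label{T:fix}
Under Assumption~\ref{A:convex} and Gaussian noise,
\[
\cV(\erm,\cF,\PPf)\le2\,\cM(n,\cF,\PPf).
\]
No smaller constant is valid for all $n$ and $\cF$.
\end{theorem}

Iterating the argument gives the following form of Chatterjee's theorem.

\begin{theorem}\label{T:adm}
Under Assumption~\ref{A:convex} and Gaussian noise, for every $C>4$ and every estimator $\bar f_n$ there is $\ft\in\cF$ with
$\cR(\erm,\ft)\le C\,\cR(\bar f_n,\ft)$.
\end{theorem}

\subsection{Random design setting}
The isometry remainders of \citet{KPR} are
\[
\cI_L(\bX)=\sup_{f,g\in\cF}\Big(\tfrac14\|f-g\|^2-\|f-g\|_n^2\Big),\qquad
\cI_U(\bX)=\sup_{f,g\in\cF}\Big(\|f-g\|_n^2-4\|f-g\|^2\Big).
\]
We denote their $(1-n^{-1})$-quantiles by $\cI_L(n)$ and $\cI_U(n)$, and set $\IL=\E\,\cI_L(\bX)$.

\begin{assumption}\label{A:bounded}
$|f(x)-g(x)|\le B$ for all $f,g\in\cF$ and $x\in\cX$.
\end{assumption}

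\subsubsection{Bounding the variance via a Hardy inequality}
\begin{definition}\label{D:hardy}
Suppose that $\xi$ has a density. Its Hardy constant $\kappa_B\in(0,\infty]$ is the smallest $\kappa$ such that
\begin{equation}\label{E:hardy}
\E\big(u(\xi)-u(a)\big)^2\le\kappa\,\E\,u'(\xi)^2
\end{equation}
for every $a\in[-B,B]$ and every Lipschitz $u:\R\to\R$.
\end{definition}

\begin{lemma}\label{L:kappa}
Let $\xi$ have density $p$, and let $B>0$.
\begin{enumerate}
\item[(a)] $\kappa_B\ge1+B^2$.
\item[(b)] $\kappa_B<\infty$ if and only if $\int_{-B}^B dy/p(y)<\infty$ and $\xi$ satisfies a Poincar\'e inequality $\Var u(\xi)\le c_P\E u'(\xi)^2$.
\item[(c)] For Gaussian noise, $\kappa_B\le2+\sqrt{2\pi}\int_0^Be^{y^2/2}dy\lesssim e^{B^2/2}/(1+B)$.
\end{enumerate}
\end{lemma}

Thus $\kappa_B$ is finite for Gaussian and Laplace noise. It is finite for uniform noise exactly when $B\le\sqrt3$, and infinite for noise with polynomial tails. For a given target $\ft$, let
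\[
\cH_*=\big\{f\in\cF:\|f-\E\erm\|^2\le4V(\erm)\big\}.
\]

\begin{theorem}\label{T:main}
Let Assumptions~\ref{A:convex}--\ref{A:bounded} hold, and suppose that $\kappa=\kappa_B<\infty$. For every $n$, $\PP$ and $\ft\in\cF$,
\begin{equation}\label{E:global}
V(\erm)\le8(1+\kappa)\,\cM(n,\cF,\PP)+8\,\IL ,
\end{equation}
and
\begin{equation}\label{E:local}
\tfrac14\cM(n,\cH_*,\PP)\le V(\erm)\lesssim\kappa\,\cM(n,\cH_*,\PP)+\min\{\IL,\cI_L(n)\}.
\end{equation}
Moreover, for every $z>0$, with probability at least $1-e^{-z}$, all $\delta\ge0$ satisfy
\begin{equation}\label{E:stable}
\sup_{f\in\cO_\delta}\|f-\E\erm\|^2\le8V(\erm)+24\,\cI_L(\bX)+8\delta+\frac{256\,\kappa z}{n}.
\end{equation}
\end{theorem}

To compare this with earlier bounds, let $\cN(\eps)$ be the $L_2(\PP)$ covering number of $\cF$, and set
\[
\eps_*=\inf\{\eps:\log\cN(\eps)\le n\eps^2\},\qquad
\tilde\eps=\inf\{\eps:\cI_U(n)\log\cN(\eps)\le n\eps^4\}.
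\]
Theorem~3 of \citet{KPR} bounds the variance by a constant times
\[
\eps_V^2=\max\{\eps_*^2,\ \tilde\eps^2,\ \cI_L(n)\}
\]
for bounded classes and bounded noise. They note that sub-Gaussian noise costs a further logarithm. Suppose that $B\asymp1$, $\log\cN(\eps)\asymp\eps^{-r}$, $\cI_L(n)\lesssim\eps_*^2$ and $\cI_U(n)\asymp1$. Then $\eps_V^2\asymp n^{-2/(4+r)}$. Under Gaussian noise, Theorem~\ref{T:main} gives the minimax rate instead, which is $n^{-2/(2+r)}$ \citep{YB}.

\subsubsection*{Concluding Remarks}
\begin{remark}
When $\cI_L(n)$ is at most a small absolute constant times $V(\erm)$, \eqref{E:local} determines the variance up to a factor $O(\kappa)$. Such a characterization was previously available in fixed design.
\end{remark}
\begin{remark}\label{R:fisher}
If the noise density has finite Fisher information $J$, the Hellinger bound \eqref{E:hell} below holds for that noise with an extra factor $J$. The same proof then gives \eqref{E:global} with the minimax risk under the actual noise, and with $1+J\kappa$ in place of $1+\kappa$.
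\end{remark}

\subsubsection{Admissibility}
The next theorem compares ERM with an arbitrary competitor \emph{at the same target}, as Chatterjee's theorem does.

\begin{theorem}\label{T:radm}
Let Assumptions~\ref{A:convex}--\ref{A:bounded} hold, let $\cF$ be compact in $L_2(\PP)$, and let the noise be Gaussian. For every estimator $\bar f_n$, which may depend on $\PP$, there is $\ft\in\cF$ with
\[
\cR(\erm,\ft)\le50(1+\kappa_B)\,\cR(\bar f_n,\ft)+8\,\IL .
\]
\end{theorem}

\subsection{On the necessity of the assumptions}
Fix the law of $\xi$. Let $C_*(B)\in[0,\infty]$ be the smallest constant such that
\[
\cV(\erm,\cF,\PP)\le C_*(B)\big(\cM(n,\cF,\PP)+\IL\big)
\]
for all $n$ and all models satisfying Assumptions~\ref{A:convex}--\ref{A:bounded}.

\begin{theorem}\label{T:iff}
If $\xi$ has a density, then for every $B>0$,
\[
\min\{\kappa_B,B\sqrt{\kappa_B}\}\lesssim C_*(B)\lesssim\kappa_B .
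\]
In particular, $C_*(B)$ is finite if and only if $\kappa_B$ is finite. For Gaussian noise and $B\ge1$,
\[
C_*(B)\asymp e^{B^2/2}/B .
\]
The same statements hold if $C_*(B)$ is defined with $\cI_L(n)$ in place of $\IL$.
\end{theorem}

For discrete noise the failure is polynomial in $n$.

\begin{theorem}\label{T:rad}
Let $\xi$ be uniform on $\{-1,1\}$ and let $n$ exceed an absolute constant. Let $d$ be an integer with $\log n\le d\le n/\log^2n$, and let $\sqrt{d/n}\le h\le1/2$. There are a distribution $\PP$ and a convex class $\cF$, bounded by $1$ and of $L_2(\PP)$-diameter $\asymp1$, such that
\[
\cI_L(n)\le n^{-2},\qquad \cI_U(n)\asymp h^2,\qquad \cM(n,\cF,\PP)\lesssim\frac dn,\qquad \eps_*^2\lesssim\frac{d\log n}{n},
\]
and
\[
\cV(\erm,\cF,\PP)\asymp\eps_V^2\asymp h\sqrt{d/n}.
\]
\end{theorem}

Finally, the lower isometry term is needed at every scale.

\begin{proposition}\label{P:IL}
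Let the noise be Gaussian, let $n$ exceed an absolute constant, and let $n^{-1/2}\le a\le1/2$. There is a model with $B=1$ in which $\cM(n,\cF,\PP)\lesssim1/n$, $\cI_L(\bX)\le a^2$ for every $\bX$, and $\cV(\erm,\cF,\PP)\gtrsim a^2$.
\end{proposition}

In all three constructions $\cX$ is finite and $\cF$ is compact and convex. The lower bounds hold for \emph{every} choice of minimizer, so no tie-breaking rule avoids them.

\section{Discussion}\label{S:disc}
The ideal extension of the fixed design theorem would be $\cV\lesssim\cM$ for every convex class in random design. This is false even for Gaussian noise, for two separate reasons. By Proposition~\ref{P:IL}, a remainder is needed. By Theorem~\ref{T:iff}, even with the remainder the constant must grow like $e^{B^2/2}/B$. Theorem~\ref{T:main} matches both obstructions up to absolute constants.

Conjecture~1 of \citet{KPR} asks for models with $\cV\asymp\eps_V^2$. Its content lies in the regime $\eps_V^2\gg\max\{\eps_*^2,\cI_L(n)\}$. Theorem~\ref{T:rad} provides such models under the hypotheses of their Theorem~3. For instance, $h=1/2$ and $d=\lceil\log n\rceil$ give a variance of order $\sqrt{\log n/n}$, while $\eps_*^2\lesssim\log^2n/n$. With Gaussian noise and $B\lesssim1$, Theorem~\ref{T:main} rules out this behavior.

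We leave two questions open. The optimal admissibility constant in fixed design lies in $[2,4]$, and we do not determine it. Also, our counterexamples depend on $n$, as the conjecture permits. We do not know whether a single model attains $\eps_V^2$ in the above regime for all $n$.

\section{Proof sketches}\label{S:sketch}
\subsection{Sketch of proof of Theorem~\ref{T:main}}
Add the penalty $\frac n4\|f-g\|^2$ to the sum of squares, and call the minimizer $T_g$. It is Lipschitz in the responses with respect to the \emph{population} norm. It need not be continuous in the covariates. However, deleting the $i$th observation has the same effect as moving $Y_i$ to its leave-one-out prediction, which corresponds to a noise value in $[-B,B]$. The Hardy inequality therefore bounds the influence of the whole pair $(X_i,Y_i)$ by a derivative in $Y_i$ alone.

It follows that the law of $T_g$ satisfies a Poincar\'e inequality. Used as a prior, such a law has Bayes risk comparable to its variance. We choose $g$ with $\E T_g=g$, and lower isometry then places $\erm$ near $g$.

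\subsection{Sketch of proof of Theorems~\ref{T:iff} and~\ref{T:rad}}
The classes contain spikes that are negligible in $L_2(\PP)$ but fit the noise. A convex constraint ties the amount of available spikes to a parameter $t\in[-1,1]$, which also sets the value of the function at an atom of $\PP$. The amount of spikes that the sample calls for fluctuates with the design. If the noise has little mass in some interval, a mismatch between the two amounts is expensive. ERM then pushes $t$ to $\pm1$, although the observations at the atom favor $t\approx0$.

\section{Proofs}\label{S:proofs}
We use two standard facts about the projection $\Pi$ onto a closed convex set $\cK$ in a Hilbert space:
\begin{equation}\label{E:proj}
\langle y-\Pi y,\,k-\Pi y\rangle\le0\quad(k\in\cK),\qquad
\|\Pi y-\Pi y'\|^2\le\langle\Pi y-\Pi y',\,y-y'\rangle .
\end{equation}
Also, $\dist^2(\cdot,\cK)$ has gradient $2(y-\Pi y)$. For a Lipschitz function $\phi$ on $L_2(\QQ)$, write
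\[
|\nabla\phi|(f)=\limsup_{g\to f}\frac{|\phi(g)-\phi(f)|}{\|g-f\|}.
\]

\subsection{Proof of Theorem~\ref{T:fix}}
The following lemma holds in both designs.

\begin{lemma}\label{L:bayes}
Let $c>0$, and let $\Theta$ be a square-integrable random element of $\cF$ such that
\[
\Var\phi(\Theta)\le\frac cn\,\E|\nabla\phi|^2(\Theta)
\]
for every bounded Lipschitz $\phi:L_2(\QQ)\to\R$. Under Gaussian noise, every estimator satisfies
\[
\Var\Theta\le(1+c)\,\E\,\cR(\bar f_n,\Theta).
\]
In particular, if $\Theta\in\cH$ almost surely, then $\Var\Theta\le(1+c)\cM(n,\cH,\QQ)$.
\end{lemma}

\begin{proof}
Let $p_f$ be the density of the data under the target $f$. Then
\begin{equation}\label{E:hell}
\int(\sqrt{p_f}-\sqrt{p_g})^2=2\,\E\big(1-e^{-n\|f-g\|_n^2/8}\big)\le\frac n4\|f-g\|^2 .
\end{equation}
Let $\psi$ be a bounded real statistic, and put $\phi(f)=\E_f\psi$. By Cauchy--Schwarz,
\[
|\phi(g)-\phi(f)|=\Big|\int(\psi-\phi(f))(p_g-p_f)\Big|
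\le\frac{\sqrt n}2\|f-g\|\Big(\|\psi-\phi(f)\|_{L_2(p_f)}+\|\psi-\phi(f)\|_{L_2(p_g)}\Big).
\]
So $\phi$ is Lipschitz. Since $p_g\to p_f$ in $L_1$ as $g\to f$, we get $|\nabla\phi|^2(f)\le n\Var_f\psi$.

Draw the data with target $\Theta$, and let $\theta=\langle\Theta,e\rangle$ for a unit vector $e$. Then
\[
\E(\psi-\theta)^2=\E\Var_\Theta\psi+\E(\phi(\Theta)-\theta)^2
\ge\frac{\Var\phi(\Theta)}c+\Var(\theta-\phi(\Theta))\ge\frac{\Var\theta}{1+c}.
\]
The last step uses $(x+y)^2\le(1+c)(x^2/c+y^2)$. By truncation, the bound extends to unbounded $\psi$. Apply it to $\psi=\langle\bar f_n,e\rangle$ and sum over an orthonormal basis of the closed span of $\cF$.
\end{proof}

In fixed design, \eqref{E:proj} shows that $\bxi\mapsto\erm$ is $n^{-1/2}$-Lipschitz from $|\cdot|$ to $\|\cdot\|$. By the Gaussian Poincar\'e inequality, $\Theta=\erm$ satisfies the hypothesis of Lemma~\ref{L:bayes} with $c=1$. This proves the upper bound.

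For sharpness, take $n$ distinct design points and let $\cF$ be the unit ball of $L_2(\PPf)$. At $\ft=0$ we have $V(\erm)=\E\min\{1,|\bxi|^2/n\}\to1$. The estimator $\bY/2$ has risk $\frac14\|\ft\|^2+\frac14\le\frac12$ on $\cF$. \qed

\subsection{Proof of Theorem~\ref{T:adm}}
Identify $\cF$ with a closed convex set $\cK\subset\R^n$, with projection $\Pi$, and measure risks in $|\cdot|^2$. We may assume that $\cK$ is not a point. Let $R(\theta)$ and $\bar R(\theta)$ be the risks of ERM and of $\bar f_n$. Write $R(\theta)=V(\theta)+|b(\theta)|^2$, where $b(\theta)=\E\Pi(\theta+\bxi)-\theta$, and set $\Psi(\theta)=\E\dist^2(\theta+\bxi,\cK)$. On $\cK$, both $R$ and $\Psi$ take values in $[0,n]$. For deterministic $\theta,\theta'\in\cK$,
\[
\Psi(\theta')\le\E|\theta'+\bxi-\Pi(\theta+\bxi)|^2=\Psi(\theta)-2\langle b(\theta),\theta'-\theta\rangle+|\theta'-\theta|^2 .
\]
Average this over $\theta'$ distributed as $\Pi(\theta+\bxi)$. We obtain
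\[
\E\Psi(\theta')\le\Psi(\theta)-2|b(\theta)|^2+R(\theta)=\Psi(\theta)+2V(\theta)-R(\theta).
\]
Lemma~\ref{L:bayes} gives $V(\theta)\le2\E\bar R(\theta')$. Hence
\begin{equation}\label{E:drift}
R(\theta)\le4\E\bar R(\theta')+\Psi(\theta)-\E\Psi(\theta').
\end{equation}

Suppose that $\bar R<R/C$ on $\cK$. Run the chain $\theta_{k+1}=\Pi(\theta_k+\bxi^{(k)})$ with independent noise vectors from some $\theta_0\in\cK$. Summing \eqref{E:drift} along it gives $(1-4/C)\sum_{k\ge1}\E R(\theta_k)\le2n$. Thus $\inf_\cK R=0$.

This is impossible. Fix $0<r<\frac12\diam\cK$. For each $\theta\in\cK$ there is a unit vector $e$ with $\theta+re\in\cK$. The inequality $|\theta+\bxi-\Pi(\theta+\bxi)|^2\le|\bxi-re|^2$ implies
\[
2|\bxi|\,|\Pi(\theta+\bxi)-\theta|\ge2r\langle\bxi,e\rangle-r^2 .
\]
By rotation invariance, $R(\theta)\ge\E\big[(2r\xi_1-r^2)_+^2/(4|\bxi|^2)\big]$, which is positive and independent of $\theta$. \qed

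\subsection{Proof of Theorem~\ref{T:main}}
\paragraph{Preliminaries}
Let $G(\bX,\bxi)$ be bounded, measurable, and Lipschitz in $\bxi$. Call $G$ \emph{anchored} if, for each $i$, there is a bounded measurable $G^{(i)}$ not depending on $(X_i,\xi_i)$ with the following property: for every $\bX$ and $(\xi_j)_{j\ne i}$, some value of $\xi_i$ in $[-B,B]$ makes $G=G^{(i)}$. Derivatives of $G$ are taken in $\bxi$ only, while expectations are over $(\bX,\bxi)$. We write $\Ent Z=\E Z\log Z-\E Z\log\E Z$.

\begin{lemma}\label{L:anchor}
If $G$ is anchored, then $\Var G\le\kappa\,\E|\nabla G|^2$. If in addition $|\partial_iG|\le\kappa^{-1/2}$ for all $i$, then
\[
\Ent e^G\le2\kappa\,\E\big[|\nabla G|^2e^G\big].
\]
\end{lemma}

\begin{proof}
Put $u_i=G-G^{(i)}$. The Efron--Stein inequality and the tensorization of entropy \citep[Theorems~3.1 and~6.6]{BLM}, applied to the independent pairs $(X_i,\xi_i)$, give
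\[
\Var G\le\sum_i\E u_i^2,\qquad
\Ent e^G\le\sum_i\E\big[e^{G^{(i)}}(u_ie^{u_i}-e^{u_i}+1)\big].
\]
Condition on everything except $\xi_i$. Then $u=u_i$ is a Lipschitz function of $\xi_i$ with a zero in $[-B,B]$, and $u'=\partial_iG$. So \eqref{E:hardy} proves the first claim.

For the second, use $|t|\le2(e^{-t/2}-1)$ for $t\le0$ to get
\[
ue^u-e^u+1=\int_0^ute^t\,dt\le\tfrac12w_1^2+2w_2^2,\qquad w_1=u_+e^{u/2},\quad w_2=(1-e^{u/2})_+ .
\]
Both $w_1$ and $w_2$ vanish where $u$ does. With norms in $L_2$ of the law of $\xi_i$, \eqref{E:hardy} and $|u'|\le\kappa^{-1/2}$ yield
\[
\|w_1\|_2\le\sqrt\kappa\,\|1_{\{u>0\}}u'e^{u/2}\|_2+\tfrac12\|w_1\|_2,\qquad
\|w_2\|_2\le\tfrac12\sqrt\kappa\,\|1_{\{u<0\}}u'e^{u/2}\|_2 .
\]
Hence $\frac12\|w_1\|_2^2+2\|w_2\|_2^2\le2\kappa\|u'e^{u/2}\|_2^2$. Multiply by $e^{G^{(i)}}$, take expectations and sum over $i$.
\end{proof}

\subsubsection{A penalized estimator}
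Let $\cH$ be either $\cF$ or a closed $L_2(\PP)$-ball in $\cF$ with center in $\cF$ and positive radius. The target $\ft\in\cF$ need not lie in $\cH$. For $g\in\cF$ define
\[
J_g(\cD)=\inf_{f\in\cH}\Big\{\sum_{i=1}^n(Y_i-f(X_i))^2+\frac n4\|f-g\|^2\Big\}.
\]
Equip $\R^n\times L_2(\PP)$ with the squared norm $|v|^2+\frac n4\|f\|^2$, and let $\cK_\bX$ be the closure of $\{(f|_\bX,f):f\in\cH\}$. Then $J_g$ is the squared distance from $(\bY,g)$ to $\cK_\bX$. Denote the nearest point by $(v_g,T_g)$, so that $T_g=T_g(\cD)\in\cH$. These objects are measurable (\S\ref{S:loose}). For the sample $\cD^{-i}$ without its $i$th pair, use the same definitions with the same weight $n/4$. By continuity, any $(v,f),(v',f')\in\cK_\bX$ satisfy
\begin{equation}\label{E:iso}
\tfrac n4\|f-f'\|^2\le|v-v'|^2+n\,\cI_L(\bX).
\end{equation}

\begin{lemma}\label{L:prox}
The following hold deterministically.
\begin{enumerate}
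\item[(a)] If $\cD,\cD'$ have the same design, then $\|T_g(\cD)-T_{g'}(\cD')\|\le n^{-1/2}|\bY-\bY'|+\|g-g'\|$.
\item[(b)] Given $\cD^{-i}$ and $X_i$, there is a value of $\xi_i\in[-B,B]$ at which $J_g(\cD)=J_g(\cD^{-i})$ and $T_g(\cD)=T_g(\cD^{-i})$.
\item[(c)] If $\erm\in\cH$, then $\|\erm-g\|\le2\|T_g-g\|+2\sqrt{\cI_L(\bX)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If only $g$ changes, use that projections are $1$-Lipschitz. If only $\bY$ changes, \eqref{E:proj} gives $\frac n4\|\Delta T\|^2\le\langle\Delta v,\Delta\bY\rangle-|\Delta v|^2\le\frac14|\Delta\bY|^2$.

(b) Let $(f_k)$ be a minimizing sequence for $J_g(\cD^{-i})$. By Assumption~\ref{A:bounded}, we may pass to a subsequence along which $f_k(X_i)-\ft(X_i)$ converges to some $a\in[-B,B]$. If $\xi_i=a$, the $i$th squared residual of $f_k$ tends to zero. Since $J_g(\cD)\ge J_g(\cD^{-i})$ always, the two values agree, and $(f_k)$ is minimizing for both problems. A minimizing sequence for the distance to a convex set converges to the projection, so $T_g(\cD)=\lim f_k=T_g(\cD^{-i})$.

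(c) Let $\hat v=\erm|_\bX$. By \eqref{E:proj},
\[
\langle\bY-\hat v,v_g-\hat v\rangle\le0,\qquad
\langle\bY-v_g,\hat v-v_g\rangle+\tfrac n4\langle g-T_g,\erm-T_g\rangle\le0 .
\]
Adding gives $|\hat v-v_g|^2\le\frac n4\|T_g-g\|\,\|\erm-T_g\|$. By \eqref{E:iso},
\[
\|\erm-T_g\|^2\le\|T_g-g\|\,\|\erm-T_g\|+4\cI_L(\bX).
\]
Hence $\|\erm-T_g\|\le\|T_g-g\|+2\sqrt{\cI_L(\bX)}$, and (c) follows.
\end{proof}

\begin{lemma}\label{L:center}
For every $g$, the law of $T_g$ satisfies the hypothesis of Lemma~\ref{L:bayes} with $c=\kappa$. There is a deterministic $g\in\cH$ such that
\[
\E\|T_g-g\|^2\le(1+\kappa)\cM(n,\cH,\PP).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be bounded and Lipschitz. By Lemma~\ref{L:prox}(a) and (b), $G=\phi(T_g(\cD))$ is anchored, with $G^{(i)}=\phi(T_g(\cD^{-i}))$, and $|\nabla G|\le n^{-1/2}|\nabla\phi|(T_g)$ almost surely. Lemma~\ref{L:anchor} gives the first claim.

The function $g\mapsto\E J_g$ is convex and continuous, so it attains its minimum on the closed, bounded, convex set $\cH$. Let $g$ be a minimizer and put $g'=\E T_g\in\cH$. Using $(v_g,T_g)$ as a competitor for $J_{g'}$ gives $\E J_{g'}\le\E J_g-\frac n4\|g-g'\|^2$. Thus $g=\E T_g$, and Lemma~\ref{L:bayes} gives the second claim.
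\end{proof}

\paragraph{Proof of \eqref{E:global}}
Take $\cH=\cF$ and $g$ from Lemma~\ref{L:center}. By Lemma~\ref{L:prox}(c),
\[
V(\erm)\le\E\|\erm-g\|^2\le8\E\|T_g-g\|^2+8\IL\le8(1+\kappa)\cM(n,\cF,\PP)+8\IL .
\]

\subsubsection{Concentration and localization}
Take $\cH=\cF$. Let $J^0(\cD)=\inf_{f\in\cF}\sum_i(Y_i-f(X_i))^2$, and for $g\in\cF$ set $W_g=J_g-J^0$.

\begin{lemma}\label{L:W}
We have
\begin{equation}\label{E:W}
\tfrac n8\|\erm-g\|^2-n\,\cI_L(\bX)\le W_g\le\tfrac n4\|\erm-g\|^2 .
\end{equation}
Moreover, $\Var W_g\le4\kappa\,\E W_g$ and $\Pr(W_g>2\E W_g+16\kappa z)\le e^{-z}$ for all $z>0$.
\end{lemma}

\begin{proof}
Using $\erm$ as a competitor gives the upper bound in \eqref{E:W}. By \eqref{E:proj},
\begin{equation}\label{E:Wlow}
W_g=|\bY-v_g|^2-|\bY-\hat v|^2+\tfrac n4\|T_g-g\|^2\ge|v_g-\hat v|^2+\tfrac n4\|T_g-g\|^2 .
\end{equation}
Together with \eqref{E:iso} and $\|\erm-g\|^2\le2\|\erm-T_g\|^2+2\|T_g-g\|^2$, this gives the lower bound.

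Next, $\nabla W_g=2(\hat v-v_g)$. So $|\partial_iW_g|\le2B$, and $|\nabla W_g|^2\le4W_g$ by \eqref{E:Wlow}.

We claim that $W_g$ is anchored. At the value of $\xi_i$ from Lemma~\ref{L:prox}(b), we have $W_g(\cD)\le W_g(\cD^{-i})$, because $J^0(\cD)\ge J^0(\cD^{-i})$. The same argument applied to $J^0$ gives a value of $\xi_i\in[-B,B]$ with $J^0(\cD)=J^0(\cD^{-i})$. There $W_g(\cD)\ge W_g(\cD^{-i})$. The intermediate value theorem proves the claim.

Lemma~\ref{L:anchor} now gives the variance bound. Since $\kappa\ge B^2$, its entropy bound applies to $\lambda W_g$ for $0<\lambda\le1/(16\kappa)$. With $H(\lambda)=\log\E e^{\lambda W_g}$, it gives $\lambda H'-H\le8\kappa\lambda^2H'$, that is, $(H/\lambda)'\le8\kappa H'$. Integrating, $H(\lambda)/\lambda\le\E W_g+8\kappa H(\lambda)$. At $\lambda=1/(16\kappa)$ this says $H(\lambda)\le2\lambda\E W_g$, and Markov's inequality finishes the proof.
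\end{proof}

\paragraph{Proof of \eqref{E:stable}}
Write $V=V(\erm)$ and take $g=\E\erm$. By \eqref{E:W}, $\E W_g\le nV/4$. By Lemma~\ref{L:W}, with probability at least $1-e^{-z}$,
\[
\|\erm-\E\erm\|^2\le4V+8\cI_L(\bX)+128\kappa z/n .
\]
If $f\in\cO_\delta$, then $\|f-\erm\|_n^2\le\delta$ by \eqref{E:proj}, so $\|f-\erm\|^2\le4\delta+4\cI_L(\bX)$. Adding the two bounds and doubling gives \eqref{E:stable}.

\paragraph{Proof of \eqref{E:local}}
Write $\cM_*=\cM(n,\cH_*,\PP)$. The constant estimator $\E\erm$ shows that $\cM_*\le4V$. For the other inequality, assume $V>0$, and let $g$ be the point given by Lemma~\ref{L:center} for $\cH=\cH_*$. The event $\cE=\{\erm\in\cH_*\}$ has probability at least $3/4$. By Lemma~\ref{L:prox}(c) for $\cH_*$,
\[
\E\big[\|\erm-g\|^21_\cE\big]\le r:=8(1+\kappa)\cM_*+8\IL .
\]
Now apply Lemma~\ref{L:W}, for the full class $\cF$, at this $g$:
\[
\tfrac34\E W_g\le\E[W_g1_\cE]-\Cov(W_g,1_\cE)\le\frac{nr}4+\sqrt{\kappa\E W_g}\le\frac{nr}4+\frac{\E W_g}4+\kappa .
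\]
So $\E W_g\le nr/2+2\kappa$, and \eqref{E:W} gives $V\le\E\|\erm-g\|^2\le4r+16\kappa/n+8\IL$. Since $\cI_L(\bX)\le B^2/4\le\kappa$, we also have $\IL\le\cI_L(n)+\kappa/n$. Therefore
\[
V\lesssim\kappa\cM_*+\kappa/n+\min\{\IL,\cI_L(n)\}.
\]

It remains to remove $\kappa/n$. Some $f\in\cF$ is at distance at least $\sqrt V$ from $\E\erm$, so $\cH_*$ contains a segment of length $\sqrt V$. The uniform law on it has variance $V/12$ and Poincar\'e constant at most $V$. Lemma~\ref{L:bayes} gives $\cM_*\ge V/(12(1+nV))\ge\frac1{24}\min\{V,1/n\}$. Thus either $V\le24\cM_*$ or $1/n\le24\cM_*$, and \eqref{E:local} follows in both cases. \qed

\subsection{Proof of Theorem~\ref{T:radm}}
Take $\cH=\cF$. Let $\cD_f$ be the sample with target $f$, built from one common pair $(\bX,\bxi)$. By Lemma~\ref{L:prox}(a), the map $g\mapsto\E T_g(\cD_g)$ is $2$-Lipschitz from $\cF$ to $\cF$. A continuous self-map of a compact convex subset of a Banach space has a fixed point, by Schauder's theorem. Let $g$ be one. Let $\pi$ be the law of $\Theta=T_g(\cD_g)$, and put $v=\Var\Theta=\E\|\Theta-g\|^2$.

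For fixed $f\in\cF$, Lemma~\ref{L:prox}(c) and (a) give
\[
\|\erm(\cD_f)-f\|\le\|f-g\|+2\|f-g\|_n+2\|\Theta-g\|+2\sqrt{\cI_L(\bX)} .
\]
Hence $\cR(\erm,f)^{1/2}\le3\|f-g\|+2\sqrt v+2\IL^{1/2}$. Taking the $L_2(\pi)$ norm and using Lemmas~\ref{L:bayes} and~\ref{L:center},
\[
\int\cR(\erm,f)\,d\pi(f)\le50v+8\IL\le50(1+\kappa_B)\int\cR(\bar f_n,f)\,d\pi(f)+8\IL .
\]
So the desired inequality holds for at least one $f$. \qed

\subsection{Proof of Theorem~\ref{T:iff}}
The upper bounds follow from Theorem~\ref{T:main} and Lemma~\ref{L:kappa}. For the lower bounds, we turn a test function for the Hardy inequality into a regression model.

\begin{lemma}\label{L:model}
Let $b\ge-B$ and $A>0$. Let $u\in C^\infty(\R)$ satisfy $u(0)=0$, with $u'$ compactly supported in $(0,B)$, and suppose that
\[
\E u(\xi-b)^2=1,\qquad \E u'(\xi-b)^2\le1/A .
\]
For all large $n$ there is a model satisfying Assumptions~\ref{A:convex}--\ref{A:bounded} in which $\cM(n,\cF,\PP)\le9/n$ and $\max\{\IL,\cI_L(n)\}\le1/n$, while every ERM has $V(\erm)\ge A/(1600n)$ at $\ft=0$.
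\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:iff}, assuming Lemma~\ref{L:model}]
Suppose that $K=16000\,C_*(B)$ is finite. By the lemma and homogeneity,
\begin{equation}\label{E:lochardy}
\E u(\xi)^2\le K\,\E u'(\xi)^2
\end{equation}
whenever $b\ge-B$, $u(b)=0$ and $u'\in C_c^\infty(b,b+B)$. Approximating $u'$ boundedly and almost everywhere extends \eqref{E:lochardy} to all Lipschitz $u$ with $u(b)=0$ and $u'=0$ outside $[b,b+B]$.

For the Gaussian density $\varphi$, take $b=-B$ and $u'=1_{[-B,0]}/\varphi$. With $I=\int_0^B1/\varphi$, we have $\E u(\xi)^2\ge I^2/2$ and $\E u'(\xi)^2=I$. So $K\ge I/2\gtrsim e^{B^2/2}/B$ when $B\ge1$.

For general noise, fix $a\in[-B,B]$ and put $a_k=a+kB$ and $\pi_k=\Pr(\xi>a_k)$ for $k\ge0$. Applying \eqref{E:lochardy} to $y\mapsto[y-a_k]_0^B$ gives $B^2\pi_{k+1}\le K(\pi_k-\pi_{k+1})$. Thus $\pi_{k+1}\le\rho\pi_k$, where $\rho=K/(K+B^2)$.

Let $u$ be Lipschitz and vanish on $(-\infty,a]$. Write $u=\sum_{k\ge0}u_k$, where $u_k(y)=\int_{-\infty}^yu'1_{[a_k,a_{k+1}]}$, and let $s_k^2=\E u_k(\xi)^2$. For $j<k$, the function $u_j$ equals a constant $c_j$ on the support of $u_k$, and $c_j^2\pi_{j+1}\le s_j^2$. Therefore
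\[
|\E u_j(\xi)u_k(\xi)|\le|c_j|\sqrt{\pi_k}\,s_k\le\rho^{(k-j-1)/2}s_js_k .
\]
Summing, and applying \eqref{E:lochardy} to each $u_k$,
\[
\E u(\xi)^2\le\Big(1+\frac2{1-\sqrt\rho}\Big)\sum_ks_k^2\le K\Big(5+\frac{4K}{B^2}\Big)\E u'(\xi)^2 .
\]
Replacing $\cF$ by $-\cF$ shows that $\xi$ and $-\xi$ have the same $C_*(B)$. So the same bound holds for $u$ vanishing on $[a,\infty)$. Splitting a general $u-u(a)$ at $a$ gives $\kappa_B\le K(5+4K/B^2)$. Hence $K\ge\min\{\kappa_B/10,\,B\sqrt{\kappa_B/8}\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:model}]
All limits are as $n\to\infty$. In this proof, constants in $O(\cdot)$ and $O_P(\cdot)$ may depend on $A,B,b,u$ and the law of $\xi$.

\emph{Step 1: the model.} Write $b=b_+-b_-$, and set
\[
m=n^{1/4},\quad L=n^{1/3},\quad \eta=\frac A{4\sqrt m},\quad \delta=2\eta\|u''\|_\infty,\quad a=\sqrt{\frac A{8n}},\quad \alpha=4B\sqrt{\frac mn}.
\]
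Let $\cX=\{x_0,x_1\}\sqcup U\sqcup S$ with $|U|=|S|=N$. Give each of $x_0,x_1$ mass $1/4$. Spread mass $m/n$ uniformly over $U$, and the rest uniformly over $S$. Put
\[
\sigma(y)=\Big[\frac{y-b}{1+\delta}\Big]_0^B,\qquad \mu=m\,\E u(\sigma(\xi)),\qquad \nu=n\,\PP(S)\,\E\xi_+ .
\]
Note that $\nu$ has order $n$. For $t\in[-1,1]$ and $s\in[0,B]^U$ define
\[
\Pen(t,s)=\sum_{x\in U}\Big(b_+s_x+\frac\delta2s_x^2\Big)+\eta\,|D(t,s)|,\qquad
D(t,s)=\sum_{x\in U}u(s_x)-\mu-t\sqrt m .
\]
Since $\delta\ge\eta\|u''\|_\infty$, $\Pen$ is the maximum of two smooth convex functions. Let $\cF_1$ consist of all $f$ such that, for some $(t,s)$,
\[
f(x_0)=at,\qquad f(x_1)=\alpha,\qquad f(x)=s_x-b_-\ \text{ on }U,\qquad 0\le f\le\frac{L-\Pen(t,s)}\nu\ \text{ on }S .
\]
This set is compact and convex. It is nonempty because $\Pen(0,0)=O(\sqrt m)$. Define
\[
\cF=\{\gamma f:\ 0\le\gamma\le1,\ f\in\cF_1\}.
\]
On $U$, all members of $\cF$ take values in $[-b_-,B-b_-]$. Elsewhere they are uniformly $o(1)$. So Assumptions~\ref{A:convex}--\ref{A:bounded} hold for large $n$.

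On $\cF_1$ we have $\sum_xs_x^2\le2L/\delta$. Hence we can choose $N$ so large that $\int_Us^2d\PP\le n^{-2}$ throughout $\cF_1$, and that the sample points in $U\cup S$ are distinct with probability tending to one.

\emph{Step 2: minimax risk and lower isometry.} Let $f,g\in\cF$ have scale factors $\gamma,\gamma'$. Then
\[
\int_U(f-g)^2d\PP\le2(\gamma-\gamma')^2B^2\frac mn+8n^{-2}=\tfrac18(f-g)^2(x_1)+8n^{-2}.
\]
The integral over $S$ is at most $(L/\nu)^2=o(1/n)$. So, uniformly in $f$ and $g$,
\begin{equation}\label{E:two}
\|f-g\|^2\le\tfrac12\big[(f-g)^2(x_0)+(f-g)^2(x_1)\big]+o(1/n).
\end{equation}
Outside an event of probability $e^{-\Omega(n)}$, each of $x_0,x_1$ is sampled at least $n/8$ times. Then \eqref{E:two} gives $\cI_L(\bX)=o(1/n)$, which proves the bounds on $\IL$ and $\cI_L(n)$.

To estimate $\ft$, project the pair of mean responses at $x_0,x_1$ onto $\{(f(x_0),f(x_1)):f\in\cF\}$, and return a member of $\cF$ with those values. By \eqref{E:two}, the risk is at most $8/n+o(1/n)$.

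\emph{Step 3: minimizers over $\cF_1$.} Let $\ft=0$, and take half the sum of squares as the loss. We discard events of probability $o(1)$ without further mention. Given $\Pen(t,s)=q$, the best values at the sample points in $S$ are $[\xi_i]_0^{(L-q)/\nu}$. The resulting loss on $S$ is a $C^1$ function $\Lambda(q)$, and
\begin{equation}\label{E:price}
\Lambda'(q)=\frac1\nu\sum_{X_i\in S}\Big(\xi_i-\frac{L-q}\nu\Big)_+=1+O_P(n^{-1/2})\quad\text{uniformly in }q\in[0,L].
\end{equation}
Here we used Chebyshev's inequality and $L/\nu=O(n^{-2/3})$. Thus the parameters $(t,s)$ of any minimizer over $\cF_1$ minimize
\begin{equation}\label{E:reduced}
\frac12\sum_{X_i=x_0}(\xi_i-at)^2+\frac12\sum_{X_i\in U}(\xi_i+b_--s_{X_i})^2+\Lambda(\Pen(t,s))
\end{equation}
subject to $\Pen\le L$. The first term varies by $O_P(1)$ over $t\in[-1,1]$, and the second is $O_P(m)$ at $s=0$. Comparison with $(0,0)$ therefore gives $q=\Pen(t,s)=O_P(m)=o_P(L)$. So the constraint $\Pen\le L$ is inactive. Also, $s_x=0$ at every unsampled $x\in U$, since setting it to zero lowers $\Pen$ by at least $\frac\delta2s_x^2-\eta|u(s_x)|\ge\frac\delta4s_x^2$.

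Put $\lambda=\Lambda'(q)$. The first-order conditions for \eqref{E:reduced} provide $\omega\in[-1,1]$, equal to the sign of $D(t,s)$ when $D(t,s)\ne0$, with two properties. First, for $X_i\in U$,
\begin{equation}\label{E:kkts}
s_{X_i}=\sigma(\xi_i-e_i),\qquad e_i=(\lambda-1)(b_++\delta s_{X_i})+\lambda\eta\omega\,u'(s_{X_i}).
\end{equation}
Second, since $\eta\sqrt m=A/4$,
\begin{equation}\label{E:kktt}
t\in\argmin_{|\tau|\le1}\Big\{\frac12\sum_{X_i=x_0}(\xi_i-a\tau)^2-\frac{\lambda\omega A}4\,\tau\Big\}.
\end{equation}

\emph{Step 4: the value of $t$.} The function $\sigma$ is $1$-Lipschitz, and $\eta^2=O(1/m)$. So \eqref{E:price}, \eqref{E:kkts} and Taylor's formula give, uniformly in $i$,
\[
|u(s_{X_i})-u(\sigma(\xi_i))|\le\lambda\eta\,u'(\sigma(\xi_i))^2+O_P(1/m).
\]
By bounded convergence, $\E u(\sigma(\xi))^2\to1$ and $\E u'(\sigma(\xi))^2\le1/A+o(1)$. Summing over the sample points in $U$, whose expected number is $m$, we obtain
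\[
\sum_{X_i\in U}|u(s_{X_i})-u(\sigma(\xi_i))|\le\big(\tfrac14+o_P(1)\big)\sqrt m .
\]
Define
\[
Z=m^{-1/2}\Big(\sum_{X_i\in U}u(\sigma(\xi_i))-\mu\Big),\qquad Z'=2n^{-1/2}\sum_{X_i=x_0}\xi_i .
\]
These are uncorrelated, $\Var Z'=1$, and $\Var Z=\E u(\sigma(\xi))^2-O(m/n)\to1$. By the Lindeberg theorem, $(Z,Z')$ converges in law to a standard Gaussian pair.

On $\{Z\ge2,\,Z'\ge0\}$ we have $D(t,s)\ge(\frac34-o_P(1))\sqrt m>0$, so $\omega=1$. The derivative of the objective in \eqref{E:kktt} is then at most $na^2-\lambda A/4=A/8-\lambda A/4<0$ on $[-1,1]$. Hence $t=1$. Likewise $t=-1$ on $\{Z\le-2,\,Z'\le0\}$. Each of these events has limiting probability $\frac12\Pr(N(0,1)\ge2)>0.011$.

\emph{Step 5: from $\cF_1$ to $\cF$.} Let $f$ minimize the loss over $\cF_1$, and consider $\Gamma=\sum_i(Y_i-f(X_i))f(X_i)$. By \eqref{E:price}, the points in $S$ contribute exactly $\lambda(L-q)=(1+o_P(1))L$. The other points contribute $O_P(m)$. So $\Gamma>0$. For $g\in\cF_1$ and $0\le\gamma<1$, \eqref{E:proj} then gives
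\[
\sum_i(Y_i-f(X_i))(\gamma g(X_i)-f(X_i))\le-(1-\gamma)\Gamma<0 .
\]
Thus $\gamma g$ has strictly larger loss than $f$, and every ERM over $\cF$ lies in $\cF_1$.

For large $n$, therefore, $\erm(x_0)$ takes each of the values $\pm a$ with probability at least $0.01$. This gives $V(\erm)\ge\frac14\cdot0.02\,a^2=A/(1600n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rad}}
Put $m=n/(4d)$ and $a^2=h/(8\sqrt m)=\frac h4\sqrt{d/n}$. The domain consists of points $x_0,\dots,x_d$ and of sets $U_j^+,U_j^-$ of size $N$, for $1\le j\le d$. Give $x_0$ mass $1/4$. Give each of the other $3d$ cells mass $1/(4d)$, spread uniformly. Let $\cF$ consist of all $f$ such that $|f(x_0)|\le1$ and, for each $j\ge1$ and some $t_j\in[-1,1]$,
\[
f(x_j)=at_j,\qquad 0\le f\le h\ \text{ on }U_j^\pm,\qquad \sum_{x\in U_j^\pm}f(x)\le h\Big(\frac m2\pm t_j\sqrt m\Big).
\]
This class is compact and convex, contains $0$, and has diameter $\asymp1$.

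Choose $N$ so large that every $f\in\cF$ has $L_2(\PP)$ norm at most $n^{-2}$ on $U=\bigcup_j(U_j^+\cup U_j^-)$. Let $\cE$ be the event that the sample points in $U$ are distinct and that every cell receives between half and twice its expected number of points. Since $m\ge\frac14\log^2n$, Chernoff's bound gives $\Pr(\cE)\ge1-n^{-2}$ once $n$ and $N$ are large.

\paragraph{Parameters of the model}
On $\cE$ we have $\cI_L(\bX)\le n^{-2}$ and $\cI_U(\bX)\le h^2$. Compare $0$ with the function that equals $h$ at $\lfloor m/2\rfloor$ sample points of each $U_j^\pm$ and vanishes elsewhere. This shows that $\cI_U(\bX)\gtrsim h^2$ on $\cE$. Estimating each $f(x_j)$ by the mean response there, and using $0$ on $U$ and at unsampled points, shows that $\cM(n,\cF,\PP)\lesssim d/n$.

A grid gives $\log\cN(\eps)\lesssim\log(2/\eps)+d\log(2+a/\eps)$ for $1/n\le\eps\le1$. Hence $\eps_*^2\lesssim d\log n/n$. Since $d\ge\log n$ and $a^2\ge d/(4n)$, it also gives $\log\cN(a)\lesssim d\lesssim na^2$, so $\eps_*\lesssim a$. A volume comparison in $[-a,a]^d$ gives $\log\cN(ca)\ge d$ for an absolute $c>0$. As $na^4=h^2d/16$, we conclude that $\tilde\eps\asymp a$. Thus $\eps_V^2\asymp a^2$.

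\paragraph{The variance}
When $x_0$ is sampled, $\erm(x_0)$ is a clipped sample mean. Also $|\erm(x_j)|\le a$ for $j\ge1$. So $V(\erm)\lesssim a^2+1/n\lesssim a^2$ for every target.

Now take $\ft=0$ and fix $j\ge1$. Let $N^\pm$ count the observations in $U_j^\pm$ with response $+1$, and let $Z$ be the sum of the responses at $x_j$. We claim that every ERM has $t_j=1$ on
\begin{equation}\label{E:event}
\cE\cap\big\{N^+\ge m/2+\sqrt m,\ \ N^-\le m/2-\sqrt m,\ \ Z\ge0\big\}.
\end{equation}
Suppose that $t_j<1$. On $U_j^-$, the best fit with values in $[0,h]$ puts $h$ at the positive responses and $0$ elsewhere. It is feasible for every $t_j\le1$, so we may assume it is used. On $U_j^+$ the total of $f$ is less than $hN^+$, so $f<h$ at some positive response. Increase $t_j$ at unit speed, and increase this value of $f$ at speed $h\sqrt m$. This is feasible for a short time. Half the sum of squares changes at rate at most
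\[
-(1-h)h\sqrt m+2ma^2-aZ\le-\tfrac12h\sqrt m+\tfrac14h\sqrt m<0,
\]
a contradiction. Symmetrically, $t_j=-1$ on the event obtained by exchanging $N^+$ with $N^-$ and changing the sign of $Z$.

The vector $m^{-1/2}(N^+-m/2,\,N^--m/2,\,Z)$ is a sum of i.i.d.\ centered vectors of length $O(m^{-1/2})$. Its covariance matrix has eigenvalues $\frac12$, $\frac12-\frac1{8d}$ and $1$. Since $m\to\infty$ uniformly in $d$, the central limit theorem bounds the probabilities of \eqref{E:event} and of its mirror image below by an absolute constant. Hence $\Var t_j\gtrsim1$, and
\[
V(\erm)\ge\sum_{j=1}^d\frac{a^2}{4d}\Var t_j\gtrsim a^2 .
\]
This proves the theorem. \qed

\subsection{Proof of Proposition~\ref{P:IL}}
Let $\PP$ be uniform on $T\sqcup U^+\sqcup U^-$, three sets of size $N$. Put $\mu=\frac n3\E[\xi]_0^1$. Let $\cF$ consist of all $f$ such that, for some $t\in[-1,1]$,
\[
|f|\le a\ \text{ on }T,\qquad \sum_{x\in T}|f(x)-at|\le2an,\qquad 0\le f\le1\ \text{ on }U^\pm,\qquad \sum_{x\in U^\pm}f(x)\le\mu\pm t\sqrt n .
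\]
This class is compact and convex, contains $0$, and satisfies Assumption~\ref{A:bounded} with $B=1$. Choose $N$ so large that $\|f-at1_T\|\le1/n$ for all such $(f,t)$, and that the sample points are distinct with probability at least $1-1/n$. Then $\diam\cF\le2a$, so $\cI_L(\bX)\le a^2$. The mean response in $T$, multiplied by $1_T$, has risk $O(1/n)$.

Let $\ft=0$, and suppose that the sample points are distinct. Any values in $[-a,a]$ at the sample points in $T$ are compatible with any $t$. Put $D^\pm=\sum_{X_i\in U^\pm}[\xi_i]_0^1$, and consider the event $\{D^+\ge\mu+\sqrt n,\ D^-\le\mu-\sqrt n\}$. There the best $[0,1]$-valued fit on $U^-$ is feasible for every $t$. If $t<1$, then $f(X_i)<[\xi_i]_0^1$ for some $X_i\in U^+$, and raising both $t$ and $f(X_i)$ lowers the loss. So every ERM has $t=1$. On the mirror event, every ERM has $t=-1$.

The vector $n^{-1/2}(D^+-\mu,D^--\mu)$ converges to a nondegenerate Gaussian. So both events have probability bounded below, and $V(\erm)\gtrsim a^2$. \qed

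\section{Loose Ends}\label{S:loose}
\begin{proof}[Proof of Lemma~\ref{L:kappa}]
(a) Take $u(y)=y$ and $a=B$.

(b) Suppose that $\kappa_B<\infty$. The Poincar\'e inequality follows from $\Var u(\xi)\le\E(u(\xi)-u(0))^2$. Applying \eqref{E:hardy} at $a=\pm B$ gives $(u(B)-u(-B))^2\le4\kappa_B\E u'(\xi)^2$. The choice $u'=1_{[-B,B]}/(p+\eta)$ yields $\int_{-B}^B1/(p+\eta)\le4\kappa_B$. Now let $\eta\downarrow0$.

Conversely, put $E=\E u'(\xi)^2$ and $\bar u=\E[u(\xi)\mid|\xi|\le B]$. By Cauchy--Schwarz, $(u(a)-\bar u)^2\le E\int_{-B}^B1/p$ for $|a|\le B$. Also $\Var u(\xi)\le c_PE$ and $(\bar u-\E u(\xi))^2\le c_PE/\Pr(|\xi|\le B)$. These three bounds give \eqref{E:hardy} with a finite constant.

(c) Let $\varphi$ and $\Phi$ be the Gaussian density and distribution function. We have $\E u(\xi)-u(a)=\int u'(y)(1_{\{y>a\}}-\Phi(y))\,dy$. By Cauchy--Schwarz, its square is at most $q(a)\,\E u'(\xi)^2$, where
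\[
q(a)=\int_{-\infty}^a\frac{\Phi^2}\varphi+\int_a^\infty\frac{(1-\Phi)^2}\varphi .
\]
The function $q$ is even, and $q'=(2\Phi-1)/\varphi\le1/\varphi$. Since $(1-\Phi)/\varphi\le\sqrt{\pi/2}$ on $[0,\infty)$ and $\int_0^\infty(1-\Phi)=1/\sqrt{2\pi}$, we have $q(0)\le1$. Adding $\Var u(\xi)\le\E u'(\xi)^2$ gives $\kappa_B\le2+\int_0^B1/\varphi$.
\end{proof}

\paragraph{Measurability}
Let $\cF_0$ be the countable set in Assumption~\ref{A:convex}, and let $\cH$ be $\cF$ or a closed ball of positive radius centered in $\cF$. Every point of such a ball can be moved into its interior by an arbitrarily small step towards the center. So $\cF_0\cap\cH$ approximates $\cH$ in the sense of Assumption~\ref{A:convex}. Hence $J_g$, $J^0$ and the isometry remainders are infima or suprema over countable sets, and are measurable. Enumerate $\cF_0\cap\cH$, and let $f_k$ be the first element whose objective value is within $1/k$ of $J_g$. Each $f_k$ is measurable in the data, and $f_k\to T_g$ in $L_2(\PP)$. So $T_g$ is measurable as well.

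\end{document}
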